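\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\deltalos}{\delta\log\frac{n\log\sigma}{\delta\log n}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\out}{\mathit{out}}

\title{Near-Optimal Search Time in $\delta$-Optimal Space\\ with a Single Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kociumaka, Navarro, and Olivares showed that a length-$n$ string with alphabet size $\sigma$ and repetitiveness measure $\delta$ can be indexed in the optimal $O(\deltalos)$ words, so that the $\occ$ occurrences of a length-$m$ pattern are found in $O(m+(\occ+1)\log^\epsilon n)$ time. Their index cuts the pattern at $O(\log m)$ places, and it needs z-fast tries and collision-free Karp--Rabin signatures to try all the cuts in time. We give a simpler proof of their theorem, in which the pattern is cut only once. The idea is to identify two phrases of the parsing only when their surroundings agree as well. A search then consists of two descents in ordinary tries and one range query. All the bounds are retained, including the $O(n)$ expected construction time.
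\end{abstract}

\section{Introduction}

Highly repetitive text collections call for indexes whose size follows the repetitiveness of the text rather than its length. A convenient yardstick is the measure $\delta$, which is derived from the number of distinct substrings of each length~\cite{CEKNP,KNP}. Every string $S\in[0\dd\sigma)^n$ can be stored in $O(\deltalos)$ words, and no better bound holds in terms of $n$, $\sigma$, and $\delta$~\cite{KNP}.

The first index of this size spent $O(m\log n)$ time on a pattern of length $m$, apart from the cost of reporting~\cite{KNP}. Christiansen et al.~\cite{CEKNP} had obtained a linear dependence on $m$, but in more space. Kociumaka, Navarro, and Olivares~\cite{KNO} reached both goals at once. Their main theorem, which we reprove here, is the following.

\begin{theorem}[{\cite[Thm.~1.1]{KNO}}]\label{thm:main}
Let $\epsilon>0$ be a constant, let $S\in[0\dd\sigma)^n$ have measure $\delta$, and put $g=\deltalos$. There is a data structure of $O(g)$ words, constructible in $O(n)$ expected time, that reports the $\occ$ occurrences in $S$ of any pattern $P[1\dd m]$ in time $O(m+\log^\epsilon\delta+\occ\log^\epsilon g)$.
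\end{theorem}

The proof in~\cite{KNO} builds a locally consistent grammar and finds each occurrence at the lowest nonterminal that contains it. The place where that nonterminal cuts $P$ depends on the text around the occurrence, so $O(\log m)$ candidate cuts must be identified and tried. One cannot afford $O(m)$ time per cut. The index therefore uses the batched z-fast trie search of~\cite{CEKNP}, collision-free Karp--Rabin signatures, and a further structure that computes signatures on the grammar~\cite{Nav}. Later indexes keep this outline. Kosolobov~\cite{Kos} replaces the signatures by deterministic fingerprints, still with z-fast tries, in $O(\delta\log\frac n\delta)$ space. The dynamic index of Nishimoto and Tabei~\cite{NT} makes one range query per candidate cut.

We remove the cause of these complications. Each phrase is taken together with a margin on both sides, proportional to the scale of its level, and two phrases are identified only if their margins agree too. The number of distinct objects is still $O(g)$. In return, the pattern no longer has to fit inside a phrase, only inside a phrase with its margins. So it can choose its own cut, at a phrase far enough from its ends to be present in every occurrence. With one cut, plain tries and a symbol-by-symbol comparison suffice. The set of candidate cuts, the z-fast tries, and all fingerprinting disappear. The size analysis also shortens, to a bound on the expected number of tree edges in one interval.

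The space and query bounds are complete by the end of Section~\ref{sec:secondary}. Section~\ref{sec:build} serves only to obtain the linear construction time. The cost of building the range reporting grid is not analyzed in~\cite{KNO}, and the general bound we know is $O(N\sqrt{\log N})$ for $N$ points~\cite{BP}, so we treat this point explicitly. We do not address the other two theorems of~\cite{KNO}, on optimal-time locating and on counting.

Several ingredients are borrowed, and we prove the versions we need. The parsing is a slight variant of the restricted block compression of~\cite{KNO}, which combines local minima~\cite{MSU} with the pausing of long phrases~\cite{KRRW,BGP}. Charging to leftmost occurrences follows~\cite{KNP}. The grid and the treatment of secondary occurrences come from~\cite{KU,CN}, and the filter for short patterns from~\cite{CEKNP,KNO}. Searching from one anchor with two tries and a grid is used in sampled indexes for long patterns~\cite{LPS,ALP}. Contexts of sampled positions appear at every scale in the suffix array of~\cite{KK}, and labeling tiles by their surroundings is known in tiling theory as collaring~\cite{AP}. Our contribution is the graph of phrases with context and the single-cut search on it.

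We work in the word RAM model with $\Theta(\log n)$-bit words. The space and query bounds hold in the worst case, and the answers are always correct.

\section{Notation and Basic Concepts}

We write $S(i\dd j]$ for the fragment $S[i+1]\cdots S[j]$, and we call the integer $i$ the \emph{position} between $S[i]$ and $S[i+1]$. The reverse of $T$ is $T^{rev}$. A string $T$ has \emph{period} $p$ if $T[i]=T[i+p]$ whenever both symbols exist. If two fragments with period $p$ overlap in at least $p$ symbols, then their union has period $p$.

Let $d_q$ be the number of distinct length-$q$ substrings of $S$. Then $\delta=\max_{q\ge1}d_q/q$. We assume $2\le\sigma\le n^{O(1)}$ and $\epsilon\le1$, and we read $\log x$ as $\max(1,\log_2x)$. Note that $\delta\le g=O(n)$. It is convenient to regard every string as surrounded by infinitely many copies of a new symbol $\#$.

We use three textbook tools, all with linear space and linear expected construction time: static dictionaries with constant query time~\cite{FKS}, constant-time level ancestor queries in a forest~\cite{BF}, and suffix trees~\cite{FFM}. The suffix tree provides the values $d_q$, the lexicographic ranks of the suffixes, and constant-time longest common extension (LCE) queries.

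\section{A $\delta$-bounded Graph of Contexts}

\subsection{Restricted block compression}

Let $\alpha_k=(3/2)^{\lfloor k/2\rfloor}$ and $\ell_k=\lfloor\alpha_k\rfloor$. Let $K$ be the smallest odd integer with $\ell_K\ge n/\delta$, so that $\ell_K=\Theta(n/\delta)$. We split a string into \emph{phrases} at each level $k\in[0\dd K]$. The positions between phrases are \emph{boundaries}. A level-$k$ phrase is \emph{short} if its length is at most $\ell_k$, and \emph{long} otherwise.

\begin{definition}[Parsing]
The level-$0$ phrases are the single symbols, and each is its own \emph{name}. Round $k$ produces level $k+1$ from level $k$. It erases the boundary between consecutive phrases $U,V$ exactly when both are short and one of the following holds:
\begin{itemize}
\item $k$ is even, and $U$ and $V$ have the same name;
\item $k$ is odd, and $U$ is not a local minimum.
\end{itemize}
Here $U$ is a \emph{local minimum} if both its neighbors are short and the \emph{priority} $\pi_k$ of its name is smaller than that of either neighbor's name.

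A phrase formed by merging is called a \emph{run} if $k$ is even and a \emph{block} if $k$ is odd. Its name is found in a dictionary, under the key $(k,A,s)$ for a run of $s$ phrases named $A$, and under the key $(k,A_1,\dots,A_s)$ for a block of phrases named $A_1,\dots,A_s$. Unmerged phrases keep their names.
\end{definition}

The tables are filled while parsing $S$. Each new key receives a fresh name, and $\pi_k$ is a uniformly random ranking of the names of the short level-$k$ phrases. Any other string is parsed with these same tables, using the name $\bot$ for a missing key and $0$ for a missing priority. Round $0$ turns the padding into two infinite phrases, which stay long and need no names.

In $S$, phrases with equal names are equal strings. Moreover, \emph{at an odd level $k$, adjacent short phrases of $S$ have distinct names}: since $\ell_{k-1}=\ell_k$, round $k-1$ would otherwise have erased the boundary between them.

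We define two nondecreasing sequences of radii,
\[
r_k=2\sum_{i<k}\ell_i=O(\ell_k)\qquad\text{and}\qquad \mu_k=2(r_k+\ell_k)=\Theta(\ell_k).
\]
The next two lemmas apply to all strings parsed with the tables of $S$.

\begin{lemma}[Consistency]\label{lem:cons}
Whether $b$ is a level-$k$ boundary of $T$ depends only on the string $T(b-r_k\dd b+r_k]$. Hence the string $T(a-r_k\dd b+r_k]$ determines the phrases of levels at most $k$ inside $T(a\dd b]$, together with their names.
\end{lemma}
\begin{proof}
At level $0$ all positions are boundaries. The name of a level-$k$ phrase is determined by its symbols and by the boundaries of levels at most $k$ inside it. Round $k$ decides the fate of $b$ from the short phrases lying within distance $2\ell_k$ of $b$. As $r_{k+1}=r_k+2\ell_k$, the claim follows by induction.
\end{proof}

\begin{lemma}[Sparsity]\label{lem:sparse}
An interval $[a\dd a+q]$ contains at most $12(1+q/\alpha_k)$ level-$k$ boundaries.
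\end{lemma}
\begin{proof}
This is clear for $k=0$, and an even round leaves $\alpha_k$ unchanged. Consider an odd round $k$. Long phrases have length greater than $\alpha_k$, so at most $2q/\alpha_k+2$ boundaries in the interval touch one. Every other surviving boundary follows a local minimum, and no two consecutive boundaries do so. The number of survivors is thus at most
\[
2q/\alpha_k+2+\tfrac12\big(12(1+q/\alpha_k)+1\big)\le 12+8q/\alpha_k=12(1+q/\alpha_{k+1}).\qedhere
\]
\end{proof}

\subsection{Phrases with context}

\begin{definition}[Nodes]
A \emph{node} of level $k\in[0\dd K]$ is a short level-$k$ phrase $S(a\dd b]$ with $0\le a<b\le n$. A fragment that is a short phrase at several levels gives one node per level. The \emph{context} of the node is $S(a-\mu_k\dd b+\mu_k]$. We add a \emph{root} of level $K+1$, whose fragment and context are both $S(0\dd n]$. The \emph{parent} of a level-$k$ node is the lowest node of level above $k$ that contains it.
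\end{definition}

A phrase does not change while it is long. So the nodes merged into a run or a block $z$ are siblings. Their parent is $z$ itself, at the first level where $z$ is short, or the root if there is no such level.

A run can have many parts, and we group most of them. A node is \emph{deep} if it is one of the parts of a run and its whole context lies inside that run. The deep nodes of a run are consecutive and have equal contexts. A \emph{link} is either the sequence of all deep nodes of one run, or a single non-root node that is not deep. The links of a node are those formed by its children. By Lemma~\ref{lem:sparse}, \emph{the parts of a run form $O(1)$ links}, since the non-deep parts of level $k$ lie within distance $\mu_k+\ell_k$ of the ends of the run.

Two nodes are \emph{equivalent} if they have the same level and their contexts are equal strings. The leftmost node of each equivalence class is its \emph{representative}.

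\begin{lemma}\label{lem:equiv}
Every occurrence of the context of a node is the context of an equivalent node. Equivalent nodes have the same name, their children lie at the same offsets, and corresponding children are equivalent and grouped into links in the same way.
\end{lemma}
\begin{proof}
For a node of level $k$, apply Lemma~\ref{lem:cons}, using $\mu_k\ge r_k$. The context of a child lies inside that of its parent, because $\mu_k$ is nondecreasing.
\end{proof}

\begin{definition}[Context graph]
The \emph{context graph} has one vertex per class. Each link of a representative $x$ is an \emph{edge} from the class of $x$ to the class of the nodes in the link. The edge stores the number of these nodes, their name and length, and the offset of the first one in $x$. We let $N$ be the number of edges.
\end{definition}

Every class except that of the root has an incoming edge, so there are at most $N+1$ classes. The parsing tables also take $O(N)$ words. Indeed, each stored priority belongs to the level and name of some class. Each key describes a run or a block whose parts, by Lemma~\ref{lem:equiv}, may be taken to be children of a representative. A block with $s$ parts then accounts for $s$ edges, and a run for at least one.

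\subsection{Graph size analysis}

We first count the links in one interval, and then the intervals that can hold representatives.

\begin{lemma}\label{lem:local}
Fix $k\in[0\dd K]$ and an interval $I$ of length $O(\ell_k)$. The expected number of links that start in $I$ and belong to a parent of level $k+1$ is $O(1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sparse}, $O(1)$ of these links consist of level-$k$ nodes. Each of the others has some level $j<k$, and was merged in round $j$ into a phrase $z$ that is still long at level $k$. Only $O(1)$ such phrases $z$ meet $I$, so those that are runs contribute $O(1)$ links.

It remains to count the parts of blocks. Fix an odd $j<k$, condition on the rounds before $j$, and put $h=\ell_k/\ell_j$. There are $O(h)$ level-$j$ nodes starting in $I$. Suppose that one of them, $y$, is merged into a block longer than $\ell_k$. This block has more than $h$ parts, so it includes $\lceil h/2\rceil$ consecutive parts that begin or end with $y$. Adjacent parts have distinct priorities and no inner part is a local minimum, so these priorities first increase and then decrease. Hence the first $\lceil h/4\rceil$ of them increase, or the last $\lceil h/4\rceil$ decrease.

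This leaves four events, each requiring a fixed sequence of $\lceil h/4\rceil$ names to be strictly monotone under $\pi_j$ in a given direction. Their total probability is at most $4/\lceil h/4\rceil!=O(h^{-2})$. Level $j$ thus contributes $O(1/h)=O(\ell_j/\ell_k)$ links in expectation, and these terms sum to $O(1)$.
\end{proof}

\begin{theorem}\label{thm:size}
For each $k\in[1\dd K+1]$, the expected number of edges leaving the classes of level $k$ is $O(\delta)$. The expected value of $N$ is $O(g)$.
\end{theorem}
\begin{proof}
For the root, cover $S$ by $O(\delta)$ intervals of length $\ell_K$ and apply Lemma~\ref{lem:local}.

Now let $k\le K$, and let $q=2\mu_k+\ell_k$, which bounds the length of a level-$k$ context. Call a fragment of length $2q$ of the padded text \emph{new} if it is the leftmost occurrence of its content. There are at most $d_{2q}+4q$ new fragments. Cut the positions into cells of length $q$, and call a cell \emph{busy} if at least $q$ new fragments start in it or in the preceding cell. There are at most $2d_{2q}/q+8$ busy cells, and they do not depend on the random choices.

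By Lemma~\ref{lem:equiv}, the context of a representative is a leftmost occurrence. If it starts at position $a$, then the $q$ fragments of length $2q$ starting in $(a-q\dd a]$ contain it, so they are new. Hence $a$ lies in a busy cell, and the links of the representative start in this cell or the next. By Lemma~\ref{lem:local}, the expected number of edges leaving level $k$ is $O(1+d_{2q}/q)\subseteq O(\delta)$.

We now sum over the $O(\log n)$ levels. If $\delta\le\sqrt n$, the total is $O(\delta\log n)=O(g)$. Otherwise, the levels with $\sigma^{2q}\le\delta$ contribute $O(\log n+\sum_k\delta/\ell_k)=O(\delta)$, as $d_{2q}\le\sigma^{2q}$. The remaining levels satisfy $\frac{\log n}{4\log\sigma}\le q=O(n/\delta)$, so there are $O(\log\frac{n\log\sigma}{\delta\log n})$ of them.
\end{proof}

\section{Local Consistency and the Anchor}

We now choose the one place where a pattern $P[1\dd m]$ is cut. Let $k\in[0\dd K]$ be the largest level with $\mu_k\le m+1$; it exists because $\mu_0=2$. Put $t=r_k+\ell_k$, so that $m\ge 2t-1$.

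A fragment $P(a\dd b]$ is \emph{$j$-safe} if $r_j\le a$ and $b\le m-r_j$. By Lemma~\ref{lem:cons}, such a fragment is a level-$j$ phrase of $P$ if and only if its image in any given occurrence of $P$ is a level-$j$ phrase of $S$, and then their names agree. For $j\le k$, every fragment of length at most $\ell_j$ that contains $P[t]$ is $j$-safe.

\begin{definition}[Anchor]\label{def:anchor}
Let $j\le k$ be the largest level at which the phrase $y$ containing $P[t]$ is short, and let $p=|y|$. Extend $y$ to a maximal sequence of consecutive $j$-safe level-$j$ phrases with the same name. The \emph{anchor} $P(a\dd a+p]$ is
\begin{enumerate}
\item[(i)] the last phrase of this sequence, if the prefix of $P$ ending with $y$ has period $p$ but $P$ does not;
\item[(ii)] the first phrase of the sequence, otherwise.
\end{enumerate}
\end{definition}

The anchor is computed in $O(m)$ time. By Lemma~\ref{lem:sparse}, the levels up to $k$ of $P$ have $O(m)$ phrases in total, and we look up each key in time proportional to its length, using a trie with hashing. If $P$ does not occur in $S$, the result is immaterial.

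\begin{lemma}\label{lem:anchor}
In every occurrence of $P$ in $S$, the image of the anchor is a level-$j$ node $w$, and:
\begin{enumerate}
\item the occurrence lies inside the context of the parent of $w$;
\item if $w$ is deep, then $P$ has period $p$ and $a<\mu_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify safe phrases with their images. The sequence of Definition~\ref{def:anchor} consists of adjacent level-$j$ nodes with equal names. If it has more than one member, then $j$ is even, so $j<K$ and round $j$ merges all of them into the same run. In any case, $w$ and $y$ have the same parent $x$.

By the choice of $j$, no node of level in $(j\dd k]$ contains the image of $P[t]$. So $x$ has level above $k$. If $x$ is the root, the first claim is trivial. Otherwise $k<K$, and the context of $x$ extends at least $\mu_{k+1}>m$ symbols on each side of $x$. Since $x$ overlaps the occurrence, the first claim follows.

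Let $w$ be deep in a run $z$, which then also contains $y$. The run has a part on each side of $w$. Suppose that case (i) applies. The part after $w$ is not $j$-safe, by maximality of the sequence. So fewer than $r_j+p\le\mu_j$ symbols of $P$ follow the anchor, and the occurrence ends inside $z$. The suffix of $P$ starting with $y$ thus has period $p$. So does the prefix ending with $y$, and therefore so does $P$, which contradicts (i).

Hence case (ii) applies. Symmetrically, $a<r_j+p\le\mu_j$ and the occurrence starts inside $z$. Then the prefix ending with $y$ has period $p$, and since (i) does not apply, $P$ has period $p$.
\end{proof}

We say that the occurrence is \emph{anchored} at $w$. Each occurrence is anchored at exactly one node, and this node determines the occurrence.

\section{Indexing with the Context Graph}

An occurrence is \emph{primary} if it is anchored at a child of a representative, and \emph{secondary} otherwise. We find the primary occurrences with one range query and obtain the others from the graph.

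\subsection{Finding the primary occurrences}

Let $e$ be an edge, that is, a link $w_0,w_1,\dots$ of a representative $x$. Split the context of $x$ at the start of $w_0$. Let $L_e$ be the level of $w_0$, as one symbol, followed by the reverse of the left part. Let $R_e$ be the right part. We store with $e$ the length $\rho_e$ of the longest prefix of $R_e$ that has period $|w_0|$.

With $j$, $a$, and $p$ as in Definition~\ref{def:anchor}, put
\[
X=j\cdot P(0\dd a]^{rev}\qquad\text{and}\qquad Y=P(a\dd m].
\]
The edge $e$ \emph{matches} if $X$ is a prefix of $L_e$ and $Y$ is a prefix of $R_e$.

\begin{lemma}\label{lem:primary}
An occurrence of $P$ is anchored at $w_0$ if and only if $e$ matches. For $h\ge1$, an occurrence is anchored at $w_h$ if and only if $e$ matches and $hp+|Y|\le\rho_e$.
\end{lemma}
\begin{proof}
An occurrence anchored at $w_0$ lies in the context of $x$ by Lemma~\ref{lem:anchor}, so $e$ matches. Conversely, a match exhibits an occurrence anchored at the level-$j$ node that starts where $w_0$ does, and this node is $w_0$.

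Let $h\ge1$, so that the nodes of $e$ are deep. Either side of the claimed equivalence gives an occurrence anchored at one of them. By Lemma~\ref{lem:anchor}, we may thus assume that $P$ has period $p$ and that $a<\mu_j$. Align the anchor of $P$ with any node $w_i$ of $e$. Then $P$ starts inside the run and agrees with the text on the $p$ symbols of $w_i$. So the alignment is an occurrence exactly when the period $p$ of the run continues up to the end of the alignment. As occurrences anchored at $w_i$ stay inside the context of $x$, this means $ip+|Y|\le\rho_e$. The condition for $i=h$ implies the one for $i=0$, and the claim follows.
\end{proof}

To find the matching edges, we need to read the beginnings of their strings. We use the technique of~\cite{GKPS,CEKNP}.

\begin{lemma}\label{lem:read}
With $O(N)$ words, the first $h$ symbols of any $L_e$ or $R_e$ can be read in $O(h)$ time.
\end{lemma}
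\begin{proof}
For each non-root representative $x$, store the names of the phrases of its level that meet its context. There are $O(1)$ of them by Lemma~\ref{lem:sparse}. Starting from $e$, the edges of $x$ and then these phrases spell $R_e$ to the right and $L_e$ to the left. It therefore suffices to expand a name from either end in constant amortized time per symbol.

By symmetry, consider the left end. Let each name point to the name of its first part. This gives a forest whose roots are symbols. For a name $A$, let $A_0,\dots,A_s=A$ be the path from its root, which we access by level ancestor queries. Output $A_0$. Then, for $i=1,\dots,s$, recursively expand the parts of $A_i$ after the first. Each call outputs a symbol at once and each iteration makes a call, so $h$ symbols cost $O(h)$ time.
\end{proof}

We store the strings $L_e$ and the strings $R_e$ in two compacted tries. Each trie edge keeps only its length and its first symbol, and children are found by hashing. To search for $X$, we descend by these first symbols until the string depth reaches $|X|$. We then read $|X|$ symbols of any one string below the vertex reached, and compare them with $X$. In $O(|X|)$ time, this gives the vertex below which lie exactly the strings with prefix $X$, or shows that there are none. We do the same for $Y$.

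Represent each edge $e$ by the point whose coordinates are the lexicographic ranks of $L_e$ and $R_e$. The matching edges are the points in the rectangle given by the two trie vertices. The grid of Chan, Larsen, and P\u{a}tra\c{s}cu~\cite{CLP} takes $O(N)$ words and reports the $\out$ points of a rectangle in $O((1+\out)\log^\epsilon N)$ time. By Lemma~\ref{lem:primary}, $\out\le\occ$, and the matching edges yield all the primary occurrences in constant time each.

\subsection{Secondary occurrences and short patterns}\label{sec:secondary}

By Lemmas~\ref{lem:equiv} and~\ref{lem:anchor}, a primary occurrence in the context of a representative $x$ reappears at the same offset in the context of every node equivalent to $x$. Every occurrence arises exactly once in this way, from the class of the parent of the node where it is anchored. So we only need to list the starting positions of the nodes in a class.

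The root starts at position $0$. For any other class, we go through its incoming edges and through the nodes of each edge, and add the offset of that node to each position listed recursively for the source of the edge. Some classes offer just one choice, namely a single incoming edge with a single node. We skip chains of such classes with a precomputed pointer and total offset. After a jump, the recursion either ends at the root or branches, so it takes constant amortized time per position.

When $N=O(g)$, the index thus has $O(g)$ words and answers queries in time $O(m+(\occ+1)\log^\epsilon g)$. This meets the bound of Theorem~\ref{thm:main} if $\occ>0$. It also does if $m>\lambda:=\lfloor\sqrt{g/\delta}\rfloor$, because then
\[
\log^\epsilon g\le\log^\epsilon\delta+\log^\epsilon(g/\delta)=O(\log^\epsilon\delta+m).
\]
For the remaining case we keep the plain trie of all substrings of $S$ of length at most $\lambda$. It has at most $1+\delta\lambda^2=O(g)$ vertices, and it rejects in $O(m)$ time every pattern with $m\le\lambda$ that does not occur.

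\subsection{Construction in linear time}\label{sec:build}

We obtain $\delta$ and the trie of short substrings from the suffix tree of $S$. By Lemma~\ref{lem:sparse}, all levels together have $O(n)$ phrases, so parsing $S$ takes $O(n)$ expected time with hashing. To find the classes, pad $S$ with $\mu_K=O(n)$ copies of $\#$ on each side. Radix sort the nodes by level, length, and rank of the suffix at which their context starts. Equivalent nodes become contiguous, and LCE queries between neighbors separate the classes. The graph, the skipping pointers, the structures of Lemma~\ref{lem:read}, and the values $\rho_e$ (one LCE query each) then take $O(n)$ time.

Next we make the strings short in total. For an edge $e$ leaving the root, we truncate $L_e$ so that it reaches only $\mu_K$ symbols to the left of $w_0$, or to the left of the run of which $w_0$ is a part, if there is one. No match is lost: an occurrence starts fewer than $t\le\mu_K$ symbols before the phrase $y$ of Definition~\ref{def:anchor}, and $y$ is the anchor or a part of the same run.

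The runs involved here are disjoint, and each carries $O(1)$ edges. An edge leaving level $k\le K$ has strings of length $O(\ell_k)$. By Theorem~\ref{thm:size}, all the $L_e$ and the $R_e$ of the non-root edges therefore have expected total length
\[
O\Big(n+\delta\sum_{k\le K}\ell_k\Big)=O(n).
\]
We repeat the parsing until both this length and $N$ are at most three times our bounds on their expectations. By Markov's inequality, each attempt succeeds with probability at least $1/3$. The $R_e$ of the root edges are suffixes of $S$. Both tries can thus be cut out of one generalized suffix tree of size $O(n)$.

Only the grid is left. We replace it using the following classical structures.
\begin{itemize}
\item A set of $s$ points in the plane can be preprocessed in $O(s\log s)$ time into $O(s)$ words, so that the $\out$ points in a rectangle are reported in $O(\log s+\out\log^\epsilon s)$ time~\cite{Cha}.
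\item Increasing sequences can be encoded in time linear in their total length, with constant-time access, so that $s$ values from $[1\dd U]$ take $O(s+s\log\frac Us)$ bits plus $O(1)$ words (Elias--Fano coding~\cite{Eli,GV}).
\item A sorted list of $s$ values from $[1\dd N]$ can be preprocessed in $O(s)$ expected time into $O(s)$ words, so that predecessor queries take $O(\log\log N)$ time~\cite{Wil}.
\end{itemize}
The jumps in the next proof are those of~\cite{GV,CLP}, applied to the trie of the strings $L_e$.

\begin{lemma}\label{lem:grid}
In $O(\sum_e|L_e|)$ expected time, one can add $O(N)$ words to the two tries so that, given the vertices found for $X$ and $Y$, the $\out$ matching edges are reported in $O(|X|+(1+\out)\log^\epsilon N)$ time.
\end{lemma}
\begin{proof}
Let $h=\lceil\log N\rceil$. If $|X|>h$, only edges with $|L_e|>h$ can match. There are at most $\sum_e|L_e|/h$ of them, so we can afford to build the structure of~\cite{Cha} on their points. Its $O(\log N)$ query overhead is $O(|X|)$.

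If $|X|\le h$, the vertex of $X$ has depth at most $h$, counted in trie edges. For each vertex $v$ of depth at most $h$, let $\Lambda_v$ be the sorted list of the ranks of $R_e$ over all $L_e$ at or below $v$. The list of the trie root is $1,\dots,N$. The lists have total length at most $\sum_e(1+\min(h,|L_e|))$, so we can afford to generate them. A query asks for the elements of one list that lie in a given interval.

We store the lists implicitly. Let $B=1+\lceil h^{\epsilon/2}\rceil$. Consider each of the $O(1)$ powers $b=B^i\le h$, $i\ge0$, and each $v$ whose depth is a positive multiple of $b$. With $u$ the ancestor $b$ edges above $v$, we encode the increasing sequence of the indices in $\Lambda_u$ of the elements of $\Lambda_v$. This costs $O(1+\log_2(|\Lambda_u|/|\Lambda_v|))$ bits per element. For a fixed $b$ and a fixed $e$, these costs telescope along the path of $L_e$ to $O(h+\log N)$ bits. The total is $O(N)$ words. To access an element of $\Lambda_v$, we translate its index up to the trie root, always taking the longest jump available. This takes $O(B)$ time.

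Finally, we put every $h$th element of each list in a predecessor structure, using $O(N)$ words overall. A predecessor query and a binary search among $h$ elements locate the start of the interval in $O(\log\log N+B\log h)=O(\log^\epsilon N)$ time. Each further element is reported in $O(B)$ time.
\end{proof}

Since $\sum_e|L_e|=O(n)$ and $|X|\le m$, the whole index is built in $O(n)$ expected time and its query time is unchanged. Theorem~\ref{thm:main} follows.

\section{Conclusions and Future Work}

Distinguishing phrases by their context keeps the space at $O(\deltalos)$ and lets each pattern be searched from a single cut. This gives the locating bounds of~\cite{KNO} with ordinary tries and without fingerprints.

The only part of a query that exceeds the optimal $O(m+\occ)$ time is now one range query, and we do not know whether its cost can be avoided in $\delta$-optimal space. It would also be interesting to see whether the single cut simplifies counting, or the construction in compressed space of~\cite{Kos}.

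\end{document}
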